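# Traps for the Sinkhorn gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier, Chizat and Laborde asked whether the Wasserstein gradient flow of the Sinkhorn divergence converges to its target. We show that in every dimension $d\ge2$, and for every regularization $\varepsilon>0$, it need not, even when both measures have smooth positive densities. For an open dense set of targets, an open set of initial data is trapped near a wrong, finitely supported measure. The squared Wasserstein error can remain of order $\varepsilon d$, which matches the best known upper bound. The same failure occurs for maximum mean discrepancy flows with smooth kernels. On the line there are no traps, and every atomless compactly supported initial measure converges to the target if the target is finitely supported or generic.

## 1. Introduction

Fix $\varepsilon>0$. For probability measures on $\mathbb R^d$ with finite second moments, let
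$$
\mathrm{OT}(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int\tfrac12|x-y|^2\,d\pi+\varepsilon\,\mathrm{KL}(\pi\mid\mu\otimes\nu),
$$
$$
S(\mu,\nu)=\mathrm{OT}(\mu,\nu)-\tfrac12\mathrm{OT}(\mu,\mu)-\tfrac12\mathrm{OT}(\nu,\nu).
$$
Let $V_{\mu,\nu}$ be the first variation of the Sinkhorn divergence $S(\cdot,\nu)$ at $\mu$; it is given by (5) below. The gradient flow toward the target $\nu$ is
$$
\partial_t\mu_t=\operatorname{div}(\mu_t\nabla V_{\mu_t,\nu}).\tag{1}
$$
This flow is the basis of recent generative models [9]. Carlier, Chizat and Laborde [4, §4.2] asked whether $\mu_t\to\nu$. Singular initial data can fail for simple reasons; for instance, atoms never split. The real question is whether an initial density suffices, as suggested by Hardion and Lacombe [10, §6].

### Previous results

- Hardion and Lacombe [10] proved convergence when both measures are Gaussian and $\mu_0$ is nonsingular. Their counterexamples have singular $\mu_0$.
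- Feng [6] treated compactly supported measures with $\mu_0$ absolutely continuous. She proved $\limsup_t W_2^2(\mu_t,\nu)<5.013\,\varepsilon d$ and left convergence open.
- For maximum mean discrepancy (MMD) flows with smooth kernels, Arbel et al. [2] proved convergence under an a priori bound on the trajectory. Lin and Rigollet [12] proved global convergence to the uniform target on closed manifolds.
- For the $\dot H^{-s}(\mathbb T^d)$ discrepancy with $s>1$, Chizat et al. [5] proved local convergence and suggested that locality might be necessary.

Two related results concern other problems. Transport descent on a Gaussian mixture likelihood can fail from smooth data [17]. One-dimensional Gaussian MMD has a benign landscape when the weights are also optimized [13].

### New results

Throughout, $K\subset\mathbb R^d$ is compact and convex with nonempty interior, and $\mathcal P(K)$ carries the weak topology. Call $\mu$ *critical* for $\nu$ if $\nabla V_{\mu,\nu}=0$ on $\operatorname{supp}\mu$. A *trap* for $\nu$ is a critical measure $\mu_*=\sum_{i=1}^nw_i\delta_{x_i}$ with $x_i\in\operatorname{int}K$ and $\nabla^2V_{\mu_*,\nu}(x_i)>0$ for all $i$. A trap differs from $\nu$, because $V_{\nu,\nu}$ is constant.

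**Theorem 1.** *Let $d\ge2$ and $\varepsilon>0$.*

*(a) The targets that have a trap form an open dense subset of $\mathcal P(K)$. Every target in a dense $G_\delta$ set is a limit of its own traps.*

*(b) Let $\mu_*=\sum w_i\delta_{x_i}$ be a trap for $\nu_*$. It is a strict $W_\infty$-local minimizer of $S(\cdot,\nu_*)$. There are $r,\lambda>0$ with the following property. For each $\eta>0$, if $\mu_0,\nu\in\mathcal P(K)$ are close enough to $\mu_*,\nu_*$ respectively, then there are points $p_i(t)$ such that, for all $t\ge0$,*
$$
W_1(\mu_t,\mu_*)\le\eta,\qquad \mu_t\big(B(p_i(t),2re^{-\lambda t})\big)\ge w_i-\eta .
$$

*(c) There is a universal $c>0$ such that, for every $d\ge2$ and $\varepsilon>0$, some pair $\mu_0,\nu$ of smooth positive densities on a cube satisfies $\inf_{t\ge0}W_2^2(\mu_t,\nu)\ge c\,\varepsilon d$.*

The theorem holds both for the flow on $\mathbb R^d$ and for the no-flux flow on $K$ of [4]. Smooth positive densities are dense in $\mathcal P(K)$, so it answers the question negatively. Since the failure is an open condition, it persists, with probability tending to one, when both measures are replaced by large samples. Part (c) shows that Feng's bound is sharp up to a universal constant.

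**Theorem 2.** *Let $d\ge2$. On $\mathbb R^d$ or $\mathbb T^d$, let $g(x)=\int e^{i\omega\cdot x}d\Lambda(\omega)$. Assume that $\Lambda$ is a symmetric positive measure whose support contains every nonzero frequency, and that $\int(1+|\omega|^{10})\,d\Lambda<\infty$. Then Theorem 1(a),(b) hold for the gradient flow of*
$$
\tfrac12\iint g(x-y)\,d(\mu-\nu)(x)\,d(\mu-\nu)(y),
$$
*with $V_{\mu,\nu}=g*(\mu-\nu)$, with the bounded-Lipschitz distance in place of $W_1$, and with $K=\mathbb T^d$ on the torus.*

This covers the Gaussian kernel. It also covers $\dot H^{-s}(\mathbb T^d)$ for $s>d/2+5$, so the locality assumption of [5, Theorem 1.4] cannot be dropped in that range.

**Theorem 3.** *Let $d=1$, let $\nu\in\mathcal P(K)$, and consider the flow on $\mathbb R$ from a compactly supported $\mu_0$.*

*(a) Every critical $\mu\ne\nu$ with finite second moment is finitely supported and has an atom at which $V_{\mu,\nu}''<0$. In particular, there are no traps.*

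*(b) If $\mu_0$ is atomless and $\mu_t$ converges weakly, then its limit is $\nu$.*

*(c) For every $\eta>0$ there is $\theta>0$ such that, if $\mu_0$ is finitely supported with all atoms of mass at most $\theta$, then $\mu_t$ converges to a limit within $W_1$-distance $\eta$ of $\nu$.*

*(d) There is a dense $G_\delta$ set of targets, containing all finitely supported ones, for which $W_1(\mu_t,\nu)\to0$ from every atomless $\mu_0$.*

Two limitations should be noted. For a target outside the set in Theorem 3(d), I do not exclude an atomless trajectory that has no limit. Genericity in Theorem 1 refers to the weak topology, so it does not decide the behaviour of any particular target, such as a uniform measure.

### Method

The starting point is the idea used by Navas [14] to parametrize a manifold of measures, building on Lavenant et al. [11]. One takes the measure *tilted by its Schrödinger potential* as the free variable, and the fixed-point equation disappears.

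We apply this to both transport problems in $S$. Then $e^{-V/\varepsilon}$ is a ratio of two freely chosen Gaussian mixtures, and it is linear in the tilted target. The existence of traps becomes a question about the modes of this ratio. For $d\ge2$ we answer it with a quintic polynomial. For $d=1$ we answer it by variation diminishing.

## 2. Tilted coordinates

Put $k(x,y)=e^{-|x-y|^2/2\varepsilon}$ and $k*\gamma=\int k(\cdot,y)\,d\gamma(y)$. We use three known facts.

**(F1)** [15, Theorem 4.2]. The optimal coupling is the unique coupling of the form $a(x)b(y)k(x,y)\,\mu\otimes\nu$ with $a,b$ positive and measurable. The pair $(a,b)$ is almost everywhere unique, up to $(ta,b/t)$.

**(F2)** [7, Theorem 1 and Proposition 2]. On measures supported in a compact set, $S$ is nonnegative, weakly continuous and convex in $\mu$, with first variation $V$. Hence, for compactly supported measures,
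$$
S(\mu',\nu)\ge S(\mu,\nu)+\int V_{\mu,\nu}\,d(\mu'-\mu).\tag{2}
$$

**(F3)** [4, 9], in the form of [6, Theorem 4.2, Lemmas 4.3 and 6.1]. For compactly supported $\mu_0$ and $\nu$, equation (1) has a unique global solution with bounded support on bounded time intervals. It equals $(X_t)_\#\mu_0$, where $X_t$ is the flow of the Lipschitz field $-\nabla V_t$ and $V_t=V_{\mu_t,\nu}$. Moreover,
$$
S(\mu_T,\nu)+\int_0^T\!\!\int|\nabla V_t|^2d\mu_t\,dt=S(\mu_0,\nu),\tag{3}
$$
$$
M(\mu_t)\le e^{-t}M(\mu_0)+(1-e^{-t})(M(\nu)+\varepsilon d),\tag{4}
$$
where $M$ is the second moment about the mean of $\nu$.

By (4), trajectories stay in a set $\mathcal M=\{\mu:\int|x|^2d\mu\le C\}$. This set is $W_1$-compact, and $W_1$ metrizes weak convergence on it.

Let $\mu\in\mathcal M$ and $\nu\in\mathcal P(K)$. By (F1) and symmetry, the optimal couplings for $(\mu,\mu)$ and $(\mu,\nu)$ are
$$
k(x,y)\,\alpha(dx)\,\alpha(dy)\qquad\text{and}\qquad \frac{k(x,y)}{k*\beta(x)}\,\mu(dx)\,\beta(dy),
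$$
for a unique measure $\alpha$ equivalent to $\mu$ and a unique probability measure $\beta$ equivalent to $\nu$. These are the tilted measures. With $A_\mu=k*\alpha$ we have $\mu=A_\mu\alpha$. The function $V$ is the difference of the two Schrödinger potentials:
$$
V_{\mu,\nu}=\varepsilon\log\frac{k*\alpha}{k*\beta},\qquad
\nabla V_{\mu,\nu}=m_\alpha-m_\beta,\qquad
m_\gamma(x)=\frac{\int y\,k(x,y)\,d\gamma(y)}{k*\gamma(x)}.\tag{5}
$$
In particular, $|\nabla V_{\mu,\nu}|\le\operatorname{diam}K$ on $\mathbb R^d$ when $\mu,\nu\in\mathcal P(K)$.

**Lemma 4.** *The functions $A_\mu$ and $V_{\mu,\nu}$ are real analytic. They depend continuously on $(\mu,\nu)\in\mathcal M\times\mathcal P(K)$, with values in $C^\infty_{\rm loc}(\mathbb R^d)$.*

*Proof.* For every unit ball $B$, the self-coupling gives $e^{-2/\varepsilon}\alpha(B)^2\le1$. Hence $k*\alpha$, like $k*\beta$, is positive on $\mathbb R^d$ and extends to an entire function.

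Let $(\mu_n,\nu_n)\to(\mu,\nu)$. Along a subsequence, $\alpha_n\to\alpha'$ vaguely and $\beta_n\to\beta'$ weakly. By the uniform bound on balls, the convolutions converge in $C^\infty_{\rm loc}$. Thus $\mu=(k*\alpha')\alpha'$, and (F1) gives $\alpha'=\alpha$.

For $\psi\in C(K)$ we have
$$
\int\psi\,d\nu_n=\int\frac{k*(\psi\beta_n)}{k*\beta_n}\,d\mu_n .
$$
The integrands are bounded by $\|\psi\|_\infty$ and converge locally uniformly. So the identity passes to the limit, and (F1) gives $\beta'=\beta$. ∎

Define $k_\mu(x,y)=k(x,y)/(A_\mu(x)A_\mu(y))$. Then $\int k_\mu(x,y)\,d\mu(y)=1$ for every $x$.

**Lemma 5 (exact linearization).** *Given $\mu,\rho\in\mathcal P(K)$, set*
$$
U(x)=\int k_\mu(x,y)\,d(\mu-\rho)(y),\qquad
\nu(dy)=\Big(\int\frac{k_\mu(x,y)}{1-U(x)}\,d\mu(x)\Big)\rho(dy).
$$
*Then $\nu\in\mathcal P(K)$ and $V_{\mu,\nu}=-\varepsilon\log(1-U)+\mathrm{const}$.*

*Proof.* We have $1-U=\int k_\mu(\cdot,y)\,d\rho(y)>0$. The measure $(1-U(x))^{-1}k_\mu(x,y)\,\mu\otimes\rho$ has marginals $\mu$ and $\nu$, and it has the form in (F1). So $\beta$ is proportional to $\rho/A_\mu$, and $k*\beta$ is proportional to $(1-U)A_\mu$. Now use (5). ∎

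**Lemma 6.** *For positive weights $w_i$ of sum one, the function $E_{w,\nu}(x)=S(\sum w_i\delta_{x_i},\nu)$ is real analytic on $(\mathbb R^d)^n$, and $\nabla_{x_i}E_{w,\nu}=w_i\nabla V(x_i)$.*

*Proof.* By duality,
$$
\mathrm{OT}\Big(\sum w_i\delta_{x_i},\nu\Big)=\max_{f\in\mathbb R^n,\ f_1=0}\ \sum_iw_if_i-\varepsilon\int\log\sum_iw_ie^{f_i/\varepsilon}k(x_i,y)\,d\nu(y).
$$
The objective is analytic. Its Hessian in $f$ is $-1/\varepsilon$ times an average of variance forms of strictly positive probability vectors, so it is negative definite on $\{f_1=0\}$. By the implicit function theorem the maximum is analytic, and its gradient in $x_i$ is $w_i(x_i-m_\beta(x_i))$.

The same argument applies jointly in $(x,x')$ when $\nu=\sum w_j\delta_{x_j'}$. By symmetry, the self term of $S$ contributes $-w_i(x_i-m_\alpha(x_i))$. ∎

## 3. A quintic with many minima

Call a finite set $Z\subset\mathbb R^d$ *rigid* if no nonzero nonnegative polynomial of degree at most $4$ vanishes on $Z$. Rigidity is preserved by small displacements of the points, since the unit sphere of the space of such polynomials is compact.

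**Lemma 7.** *For each $d\ge2$ there are a polynomial $P$ of degree at most $5$ and a rigid set $Z\subset\mathbb R^d$ consisting of nondegenerate local minima of $P$.*

*Proof.* First let $d=2$. Put
$$
C=y-x^2,\qquad P_0=(y-1)C^2,\qquad z_1=(0,\tfrac23),\qquad z_i=(i,i^2)\quad(2\le i\le6).
$$
These six points form a rigid set. Indeed, let $Q\ge0$ have degree at most $4$ and vanish on them. The polynomial $Q(x,x^2)$ has degree at most $8$ and five double zeros, so $C$ divides $Q$. Since $C$ changes sign across the parabola, $C^2$ divides $Q$. Thus $Q$ is a constant multiple of $C^2$, and $Q(z_1)=0$ forces $Q=0$.

All six points are critical for $P_0$. The Hessian is $\operatorname{diag}(8/9,2)$ at $z_1$, and it is $2(i^2-1)\nabla C\,\nabla C^{\top}$ at $z_i$ for $i\ge2$.

Every polynomial in $x$ of degree at most $2m$ is the restriction to the parabola of a polynomial of degree at most $m$. So we can choose $T_0$ of degree at most $5$ with $T_0(x,x^2)=\prod_{i=2}^6(x-i)^2$. We can also choose $B$ of degree at most $2$ with $B(z_i)=\partial_yT_0(z_i)$ for $i\ge2$.

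At these five points, $T=T_0-BC$ has zero gradient, and its Hessian is positive on the tangent to the parabola. For small $\eta>0$, the polynomial $P=P_0+\eta T$ therefore has nondegenerate minima at $z_2,\dots,z_6$ and at a point near $z_1$. These minima form a rigid set.

Now suppose that $(P,Z)$ is given in $\mathbb R^d$. On $\mathbb R^{d+1}$ consider
$$
P(z)+t^2(t-1)^2+\eta\,t^2|z|^2 .
$$
For small $\eta>0$ it has two layers of nondegenerate minima:
$$
(z,0)\qquad\text{and}\qquad\big(z+O(\eta),\ 1-\eta|z|^2+O(\eta^2)\big),\qquad z\in Z .
$$
The constant function, the coordinate functions and $|z|^2$ are linearly independent on $Z$, because the square of a relation would contradict rigidity. Using $(1-t)/\eta$ as the last coordinate, we see that the second layer lies in no affine hyperplane when $\eta$ is small.

Let $Q\ge0$ have degree at most $4$ and vanish on both layers. Rigidity of $Z$ gives $Q(\cdot,0)=0$. Hence $Q=t^2Q_1$, with $Q_1\ge0$ of degree at most $2$. The zero set of $Q_1$ is an affine subspace containing the second layer, so $Q_1=0$. ∎

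## 4. Construction of traps

We replace each atom of a given measure by a tiny copy of $Z$, and arrange that the potential near each copy looks like $P$. The reduction of a smooth kernel to moments on small clusters is familiar from flat limits of kernels; compare [8].

**Proposition 8.** *Let $d\ge2$, and let $\sigma=\sum_jq_j\delta_{y_j}\in\mathcal P(K)$ have finitely many atoms, all in $\operatorname{int}K$. Let $G_\mu$, $\mu\in\mathcal P(K)$, be kernels on $K\times K$ such that:*

1. *for $|a|,|b|\le5$, the derivatives $\partial_x^a\partial_y^bG_\mu$ are continuous and converge uniformly to those of $G_\sigma$ as $\mu\to\sigma$;*
2. *the matrix $\Gamma=\big(\partial_x^a\partial_y^bG_\sigma(y_i,y_j)\big)_{(i,a),(j,b)}$, where $1\le|a|,|b|\le5$, is invertible.*

*Then there are finitely supported probability measures $\mu,\rho$ on $\operatorname{int}K$, arbitrarily close to $\sigma$, such that*
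$$
U=\int G_\mu(\cdot,y)\,d(\mu-\rho)(y)
$$
*has a nondegenerate local minimum at every atom of $\mu$.*

*Proof.* Take $P$ and $Z=\{z_1,\dots,z_n\}$ from Lemma 7. Let $\mathcal Q$ be the space of polynomials of degree at most $5$.

*Step 1: nearby moments come from positive measures.* The functional $\ell_Z(Q)=\frac1n\sum_iQ(z_i)$ is interior to the convex cone in $\mathcal Q^*$ generated by point evaluations. Otherwise, separation would give a nonzero $Q\ge0$ in $\mathcal Q$ with $\ell_Z(Q)\le0$. Such a $Q$ has degree at most $4$ and vanishes on $Z$, contrary to rigidity.

Choose a full-dimensional simplex $\mathcal N$ in the cone with $\ell_Z$ in its interior. Represent each vertex by a finitely supported positive measure. Barycentric coordinates give an affine map $\tau$ from $\mathcal N$ to the positive measures on a fixed finite set, such that $\int Q\,d\tau(\ell)=\ell(Q)$ for $Q\in\mathcal Q$.

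*Step 2: a family of candidates.* The parameters are a scale $h\in(0,1]$, points $\mathbf z=(z_{ji})$ with $|z_{ji}-z_i|\le r$, and coefficients $c=(c_{jb})_{1\le|b|\le5}$ with $|c|\le r$. Define
$$
\ell_j(Q)=\frac1n\sum_iQ(z_{ji})-\sum_bc_{jb}\,h^{5-|b|}\,\partial^bQ(0).
$$
Fix $r>0$ so small that $\ell_j\in\mathcal N$ for all parameters, the balls $\bar B(z_i,r)$ are disjoint, and $\nabla^2P>0$ on these balls. Put
$$
\mu=\sum_{j,i}\frac{q_j}n\,\delta_{y_j+hz_{ji}},\qquad
\rho=\sum_jq_j\,(z\mapsto y_j+hz)_\#\tau(\ell_j).
$$
Both are probability measures, since $\ell_j(1)=1$. As $h\to0$ they tend to $\sigma$, and their supports shrink to the points $y_j$. Here and below, all limits are uniform in the other parameters.

For $\phi\in C^5(K)$, Taylor expansion at the points $y_j$ gives
$$
\int\phi\,d(\mu-\rho)=h^5\sum_{j,b}q_jc_{jb}\,\partial^b\phi(y_j)+o(h^5).
$$
The remainder is controlled by the oscillation of the fifth derivatives of $\phi$ on balls of radius $O(h)$. Apply this to $\phi=\partial_x^aG_\mu(x,\cdot)$ and use hypothesis 1. We obtain
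$$
u:=h^{-5}U\ \longrightarrow\ \sum_{j,b}q_jc_{jb}\,\partial_y^bG_\sigma(\cdot,y_j)\qquad\text{in }C^5(K).\tag{6}
$$

*Step 3: prescribing derivatives.* The measure $\mu$ does not depend on $c$, and $\rho$ is affine in $c$. Therefore
$$
\partial^au(y_j)=s\,h^{5-|a|}\,\partial^aP(0)\qquad(\text{all }j,\ 1\le|a|\le5)\tag{7}
$$
is a square affine system for $c$. By (6), its left side converges to the invertible linear map $c\mapsto\Gamma(q_jc_{jb})$. Fix $s>0$ small enough. Then for all small $h$ and all $\mathbf z$, the system has a unique solution. It satisfies $|c|\le r$ and depends continuously on $\mathbf z$. We use this solution from now on.

Set
$$
P_j(z)=\frac{u(y_j+hz)-u(y_j)}{s\,h^5}.
$$
By (7), $P_j$ and $P-P(0)$ have the same derivatives at $0$ up to order $5$. For $|a|=5$, (6) gives
$$
\partial^aP_j(z)-\partial^aP_j(0)=s^{-1}\big(\partial^au(y_j+hz)-\partial^au(y_j)\big)\to0
$$
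locally uniformly in $z$. Hence $P_j\to P-P(0)$ in $C^5_{\rm loc}$.

*Step 4: placing the atoms at the minima.* For small $h$, each $P_j$ has positive definite Hessian on $\bar B(z_i,r)$, and its unique minimizer $z'_{ji}$ on that ball is interior. The map $\mathbf z\mapsto\mathbf z'$ is a continuous self-map of a product of closed balls. By Brouwer's theorem it has a fixed point. At this fixed point, every atom $y_j+hz_{ji}$ of $\mu$ is a nondegenerate local minimum of $U$. ∎

**Corollary 9.** *Let $d\ge2$. Every neighbourhood of every $\sigma\in\mathcal P(K)$ contains a target $\nu$ together with a trap for $\nu$.*

*Proof.* By density we may take $\sigma$ as in Proposition 8. Let $G_\mu=k_\mu$. Hypothesis 1 follows from Lemma 4.

For hypothesis 2, let $c\ne0$. The distribution $\xi(\phi)=\sum c_{jb}\,\partial^b(\phi/A_\sigma)(y_j)$ is nonzero and has finite support. Up to a positive constant, $c^\top\Gamma c$ equals $\int|\hat\xi(\omega)|^2e^{-\varepsilon|\omega|^2/2}d\omega$, which is positive.

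Take $\mu,\rho$ from Proposition 8, and take $\nu$ from Lemma 5. Since $V_{\mu,\nu}=-\varepsilon\log(1-U)+\mathrm{const}$, the measure $\mu$ is a trap for $\nu$. As $\mu,\rho\to\sigma$, we have $U\to0$ and $d\nu/d\rho\to1$ uniformly on $K$. Thus $\nu\to\sigma$. ∎

For $d=2$ and $\sigma$ a Dirac mass, the trap consists of six atoms of equal mass.

## 5. Stability, and the proofs of Theorems 1 and 2

**Proof of Theorem 1(b).** Write $V_*=V_{\mu_*,\nu_*}$. Choose $r,\lambda>0$ so that the balls $B_i=\bar B(x_i,3r)$ are disjoint, lie in $\operatorname{int}K$, and satisfy $\nabla^2V_*\ge2\lambda I$ on $B_i$. Then
$$
\int V_*\,d(\mu-\mu_*)>0\quad\text{whenever }\mu\ne\mu_*\text{ and }\mu(B_i)=w_i\text{ for all }i.\tag{8}
$$
Together with (2), this proves strict $W_\infty$-local minimality.

Choose $\mathcal M$ to contain all trajectories with data in $\mathcal P(K)$. By Lemma 4 there is $\eta_0>0$ such that
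$$
\nabla^2V_{\mu,\nu}\ge\lambda I\ \text{ on }B_i,\qquad|\nabla V_{\mu,\nu}(x_i)|<\lambda r,
$$
whenever $\mu\in\mathcal M$ and $\nu\in\mathcal P(K)$ are within $W_1$-distance $\eta_0$ of $\mu_*$ and $\nu_*$.

Suppose that $(\mu_t,\nu)$ satisfies this condition for $t\in[0,T]$. Let $\dot p_i=-\nabla V_t(p_i)$ with $p_i(0)=x_i$. The field points strictly inward on $\partial B(x_i,r)$, so $|p_i(t)-x_i|\le r$.

For $0<\varrho\le r$, take a smooth nonincreasing $\chi$ equal to $1$ on $[0,\varrho]$ and to $0$ on $[2\varrho,\infty)$. The function $\phi_t(x)=\chi(e^{\lambda t}|x-p_i(t)|)$ is supported in $B_i$, and
$$
(\partial_t-\nabla V_t\cdot\nabla)\phi_t
=\chi'\,e^{\lambda t}\,\frac{\lambda|x-p_i|^2-(x-p_i)\cdot(\nabla V_t(x)-\nabla V_t(p_i))}{|x-p_i|}\ge0 .
$$
Testing (1) against $\phi$ gives
$$
\mu_t\big(B(p_i(t),2\varrho e^{-\lambda t})\big)\ge\mu_0(B(x_i,\varrho))\qquad(0\le t\le T).\tag{9}
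$$

It remains to show that, for each $\eta\le\eta_0$, nearby data never reach distance $\eta$ from $\mu_*$. Otherwise there are $\mu^m_0\to\mu_*$, $\nu_m\to\nu_*$, and first times $t_m$ with $W_1(\mu^m_{t_m},\mu_*)=\eta$.

Pass to a subsequence along which $\mu^m_{t_m}\to\bar\mu$ in $W_1$ and $p_i^m(t_m)\to\bar p_i$. Since $\varrho$ in (9) is arbitrary, $\bar\mu=\sum w_i\delta_{\bar p_i}$. Also $W_1(\bar\mu,\mu_*)=\eta$. By (2) and the decrease of the energy,
$$
\int V_{\mu_*,\nu_m}\,d(\mu^m_{t_m}-\mu_*)\le S(\mu_0^m,\nu_m)-S(\mu_*,\nu_m)\longrightarrow0 .
$$
The functions $V_{\mu_*,\nu_m}$ are uniformly Lipschitz on $\mathbb R^d$ and converge locally uniformly to $V_*$. So the left side tends to $\int V_*\,d(\bar\mu-\mu_*)$, contradicting (8).

Thus (9) holds for all times. Taking $\varrho=r$ completes the proof. The argument used only the decrease of the energy, the second moment bound, and equation (1) in $\operatorname{int}K$. It therefore also applies to the no-flux flow. ∎

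**Proof of Theorem 1(a).** Let $\mu_*$ be a trap for $\nu_*$. For $\nu$ near $\nu_*$, minimize $E_{w,\nu}$ over $\prod_iB_i$. By (2), (8) and the continuity of $S$, the minimizers tend to $(x_i)$ as $\nu\to\nu_*$. They are therefore interior, and by Lemmas 6 and 4 they are traps for $\nu$.

So the set of targets with a trap is open. So is the set of targets with a trap at $W_1$-distance less than $1/m$. These sets are dense by Corollary 9. Baire's theorem gives the second assertion. ∎

**Proof of Theorem 1(c).** For $\varepsilon=1$, fix a target and a trap in $[-1,1]^2$, and another such pair in $[-1,1]^3$. Write $d$ as a sum of twos and threes, and take the corresponding product measures.

By (F1), tilted measures multiply, so the functions $V$ add. Hence the product of the traps is a trap for the product of the targets. The quantity $W_2^2$ is additive over products, so here it is at least $c_0d$ for a universal $c_0>0$.

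Dilation by $\sqrt\varepsilon$ gives a trap for regularization $\varepsilon$, with $W_2^2(\mu_*,\nu_*)\ge c_0\varepsilon d$. By part (b) and the weak lower semicontinuity of $W_2$, all data close enough to $(\mu_*,\nu_*)$ satisfy $\inf_tW_2^2(\mu_t,\nu)\ge c_0\varepsilon d/2$. These data include smooth positive densities on the dilated cube. ∎

**Proof of Theorem 2.** The function $g$ has bounded continuous derivatives up to order $10$. The flow is therefore well posed, and (2), (3) and the continuity and gradient statements of Lemmas 4 and 6 are immediate.

Apply Proposition 8 with $G_\mu(x,y)=g(x-y)$, and take $\nu=\rho$, so that $V_{\mu,\nu}=U$. On the torus, work in a fundamental cube with the $y_j$ in its interior. For $\xi(\phi)=\sum c_{jb}\partial^b\phi(y_j)$ with $c\neq0$, we have $c^\top\Gamma c=\int|\hat\xi|^2d\Lambda$. This is positive, because the Fourier transform of a nonzero finitely supported distribution cannot vanish at all nonzero frequencies. This proves the analogue of Corollary 9.

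The proofs of (a) and (b) now apply. No moment bound is needed: (9) makes the sequence $\mu^m_{t_m}$ tight, and the functions $V$ are uniformly bounded and Lipschitz. ∎

## 6. Critical points on the line

From now on $d=1$. The next lemma combines two classical devices: corner cutting for polynomial coefficients, and Sturm's analysis of multiple zeros of solutions of parabolic equations.

**Lemma 10.** *Let $\alpha$ be a positive measure supported on $n$ points, and let $\beta\ne0$ be a finite positive measure with compact support. For $\tau>0$ put*
$$
R_\tau(x)=\frac{\int e^{-(x-y)^2/2\tau}\,d\beta(y)}{\int e^{-(x-y)^2/2\tau}\,d\alpha(y)} .
$$
*If $R_\varepsilon$ is not constant, then at most $n-1$ points satisfy $R_\varepsilon'=0$ and $R_\varepsilon''\le0$.*

*Proof.* Say that a function or sequence *has $n$ peaks* if there are $s_0<t_1<s_1<\dots<t_n<s_n$ such that its value at each $t_i$ exceeds its values at $s_{i-1}$ and $s_i$. A continuous function with $n$ strict local maxima has $n$ peaks.

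*Step 1: no $R_\tau$ has $n$ peaks.* Suppose that one does. The property survives small perturbations. So we may assume that both measures live on a finite arithmetic progression, that $\beta$ charges all of its points, and that $\alpha$ charges at most $n$ of them. In a suitable exponential variable $u>0$,
$$
R_\tau=\frac{\sum_{j=0}^mb_ju^j}{\sum_{j=0}^ma_ju^j}.
$$
Replace each zero coefficient $a_j$ by $\eta b_j$. For small $\eta>0$ the quotient still has $n$ peaks. The sequence $b_j/a_j$ equals $1/\eta$ except at no more than $n$ indices, where it is smaller. It therefore does not have $n$ peaks, since these require $n+1$ entries below the maximum.

Multiply the numerator and denominator by $1+u$. The first and last coefficient ratios are unchanged. The others are $(b_{j-1}+b_j)/(a_{j-1}+a_j)$, which lies between two consecutive old ratios. So the new sequence samples, in order, the piecewise linear interpolant of the old one.

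If that interpolant had $n$ peaks, so would the old sequence. To see this, move each $t_i$ to a maximizing node between its neighbours, and then move each $s_i$ to a minimizing node. By induction, the coefficient ratios do not have $n$ peaks after any number $N$ of multiplications.

These ratios are
$$
\frac{\sum_jb_j\binom N{l-j}}{\sum_ja_j\binom N{l-j}} .
$$
When $N\to\infty$ and $l/N\to u/(1+u)$, we have $\binom N{l-j}/\binom Nl\to u^j$. So the ratios converge to the quotient at $u$, and they have $n$ peaks for large $N$. This is a contradiction.

*Step 2: degenerate points.* The function $v(\tau,x)=\partial_xR_\tau(x)$ is analytic and solves
$$
\partial_\tau v=\tfrac12\partial_x^2v+\partial_x(Hv),
$$
where $H$ is the logarithmic $x$-derivative of the denominator of $R_\tau$.

Suppose that $v(\varepsilon,\cdot)$ has a zero of order $m\ge2$ at $x_0$. In the Taylor series of $v$, give $x-x_0$ weight one and $\tau-\varepsilon$ weight two. The part of lowest weight solves the heat equation. A polynomial solution of the heat equation is determined by its values at $\tau=\varepsilon$, so this part has weight $m$. Hence, for some $c\ne0$,
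$$
\eta^{-m}v(\varepsilon-\eta^2,x_0+\eta z)\longrightarrow c\,e^{-\partial_z^2/2}z^m\qquad\text{in }C^1_{\rm loc}\text{ as }\eta\to0 .
$$
The limit is a multiple of a Hermite polynomial, with $m\ge2$ simple real zeros. At one of these zeros it has negative slope. So $R_{\varepsilon-\eta^2}$ has a strict local maximum near $x_0$ for all small $\eta$. The same conclusion is clear if $R_\varepsilon'(x_0)=0$ and $R_\varepsilon''(x_0)<0$.

Thus $n$ points as in the statement would give $n$ strict local maxima of some $R_\tau$, contradicting Step 1. ∎

**Proof of Theorem 3(a).** On $\operatorname{supp}\mu$ we have $m_\alpha=m_\beta\in K$. The number $m_\alpha(x)$ is the mean of an exponential tilt of $e^{-y^2/2\varepsilon}\alpha(dy)$. It therefore tends to $\sup\operatorname{supp}\mu$ as $x\to+\infty$, and to $\inf\operatorname{supp}\mu$ as $x\to-\infty$. It follows that $\operatorname{supp}\mu$ is bounded.

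If $V$ were constant, then $\alpha$ and $\beta$ would be proportional, by injectivity of Gaussian convolution. The two optimal couplings would then coincide, giving $\mu=\nu$. So $V'$ is a nonzero analytic function, and $\mu$ is supported on finitely many points, say $n$.

Apply Lemma 10 to $R_\varepsilon=e^{-V/\varepsilon}$. All $n$ atoms are critical points of $R_\varepsilon$, so $R_\varepsilon''>0$ at one of them. There $V''<0$. ∎

## 7. Convergence on the line

**Lemma 11.** *(i) Every weak limit point of $\mu_t$ as $t\to\infty$ is critical.*

*(ii) Suppose that $\mu_t\to\mu_\infty$, and that $V_{\mu_\infty,\nu}''(x_*)<0$ at an atom $x_*$ of $\mu_\infty$ of mass $w$. Then $\mu_0$ has an atom of mass at least $w$.*

*Proof.* (i) For nonnegative $\chi\in C_c(\mathbb R)$, the function $D(\mu)=\int\chi\,|V_{\mu,\nu}'|^2d\mu$ is continuous on the compact set $\mathcal M$. By (3), $D(\mu_t)$ is integrable in $t$, and $W_2^2(\mu_t,\mu_s)\le|t-s|\,S(\mu_0,\nu)$. So $D(\mu_t)$ is also uniformly continuous in $t$, and it tends to zero.

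(ii) The maps $X_t$ are strictly increasing, so the quantile functions satisfy $q_t=X_t\circ q_0$. There is an open interval $I$ of length $w$ on which $q_t\to x_*$ pointwise. By Lemma 4, $V_t''<0$ on a fixed neighbourhood of $x_*$ for all large $t$.

For $s<s'$ in $I$, the nonnegative difference $q_t(s')-q_t(s)$ is therefore eventually nondecreasing. It tends to zero, so it vanishes for large $t$. Hence $q_0$ is constant on $I$. ∎

Theorem 3(b) follows at once from Lemma 11 and Theorem 3(a).

**Proof of Theorem 3(c).** For finitely supported $\mu_0$, the atoms solve $w_i\dot x_i=-\partial_iE_{w,\nu}$, and they stay bounded by (4). Bounded gradient trajectories of a real analytic function converge, by Łojasiewicz's theorem [18]. The limit measure is critical, and (4) gives $M(\mu_\infty)\le M(\nu)+\varepsilon$.

Suppose that the claim fails. Then there are initial measures whose largest atoms tend to zero, and whose limits $\mu^m_\infty$ converge to some $\mu\ne\nu$. By Lemma 4, $\mu$ is critical. By part (a), it has an atom $x_*$, of mass $w$, with $V_{\mu,\nu}''(x_*)<0$.

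For large $m$ we have $V_{\mu_\infty^m,\nu}''<0$ on a fixed open interval around $x_*$. The first derivative then has at most one zero there. So the mass of $\mu_\infty^m$ in this interval is a single atom, of mass at least $w/2$. This contradicts Lemma 11(ii). ∎

Call $\nu$ *regular* if, for every $n$ and all positive weights $w$, the critical points of $E_{w,\nu}$ in $\{x_1<\dots<x_n\}$ are isolated. The next two lemmas, together with Theorem 3(b), prove Theorem 3(d).

**Lemma 12.** *If $\nu$ is regular, then every trajectory converges in $W_1$.*

*Proof.* Suppose that the compact set $\Omega\subset\mathcal M$ of limit points has more than one element. By Lemma 11(i) and Theorem 3(a), the nonempty Baire space $\Omega\setminus\{\nu\}$ is the union of its closed subsets $\{\#\operatorname{supp}\mu\le N\}$. So the number of atoms is bounded on some nonempty relatively open subset $O$. Choose $\mu_*=\sum_{i=1}^nw_i\delta_{x_i}\in O$, with $x_1<\dots<x_n$, for which $n$ is maximal.

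Since $V_{\mu_*,\nu}$ is analytic and nonconstant, there are compact intervals $J_i\subset(x_i,x_{i+1})$ of positive length on which its derivative does not vanish. Let $\chi_i$ be smooth, equal to $1$ to the left of $J_i$ and to $0$ to the right of $J_i$.

Choose a closed $W_1$-ball $\mathcal U\subset\mathcal M$ about $\mu_*$, of radius $r_0$, so small that:

- $\Omega\not\subset\mathcal U$ and $\Omega\cap\mathcal U\subset O$;
- $|V_{\mu,\nu}'|$ is bounded away from zero on $\bigcup J_i$, uniformly for $\mu\in\mathcal U$;
- every $\mu\in\mathcal U$ charges each of the $n$ components of $\mathbb R\setminus\bigcup J_i$.

By the maximality of $n$, each element of $\Omega\cap\mathcal U$ has exactly one atom in each component, and no other atoms. While $\mu_t\in\mathcal U$, the second property gives
$$
\Big|\frac d{dt}\int\chi_i\,d\mu_t\Big|\le\int|\chi_i'|\,|V_t'|\,d\mu_t\le C\int|V_t'|^2d\mu_t .\tag{10}
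$$

Take $t_m\to\infty$ with $\mu_{t_m}\to\mu_*$. For $0<r\le r_0$, let $t'_m$ be the first later time at which the distance to $\mu_*$ equals $r$. A subsequence of $\mu_{t'_m}$ converges to some $\mu^r\in\Omega$ at distance $r$ from $\mu_*$.

The right side of (10) is integrable on $[0,\infty)$, by (3). Hence $\int\chi_i\,d\mu^r=\int\chi_i\,d\mu_*$ for all $i$, so $\mu^r$ has the same weights as $\mu_*$. Letting $r\to0$ shows that $(x_i)$ is a nonisolated critical point of $E_{w,\nu}$. This contradicts regularity. ∎

The last lemma uses Ax's theorem [3, Theorem 3]: if $m\ge1$ and the analytic germs $\zeta_1,\dots,\zeta_m$ of one variable are $\mathbb Q$-linearly independent modulo constants, then
$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(\zeta_1,\dots,\zeta_m,e^{\zeta_1},\dots,e^{\zeta_m})\ge m+1 .
$$
The idea of using it to exclude curves of critical points comes from work of Wang on Gaussian mixtures; see [1, 16].

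**Lemma 13.** *The regular targets form a $G_\delta$ subset of $\mathcal P(K)$ that contains every finitely supported measure.*

*Proof.* By the analytic curve selection lemma, $\nu$ is not regular exactly when some $E_{w,\nu}$ has a nonconstant analytic arc of critical points with distinct coordinates.

Let $\mathcal B_{n,N}$ be the set of targets for which, for some weights $w_i\ge1/N$, there is a compact connected set of critical points of $E_{w,\nu}$, of diameter at least $1/N$, inside
$$
\{x\in[-N,N]^n:\ x_{i+1}-x_i\ge1/N\text{ for all }i\}.
$$
Each $\mathcal B_{n,N}$ is closed, by Lemma 4 and compactness in the Hausdorff metric. Their union is the set of nonregular targets. This proves the $G_\delta$ property.

Now let $\nu=\sum_lq_l\delta_{y_l}$ be finitely supported, and suppose that $x(t)$ is an arc as above. We work in the field of meromorphic germs in $t$. Let $\mathcal Z$ be the finite set of germs
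$$
-\frac{(x_i-x_j)^2}{2\varepsilon},\qquad-\frac{(x_i-y_l)^2}{2\varepsilon},
$$
and let $L=\mathbb C(e^\zeta:\zeta\in\mathcal Z)$.

The optimal coupling to $\nu$ is $\pi_{il}=a_i\,k(x_i,y_l)\,b_l$, where we normalize $b_1=1$. The constraints on all rows, and on the columns $l\ge2$, form a square polynomial system for $(a,b)$ with coefficients in $L$.

Its Jacobian is invertible. Indeed, write a kernel vector as $(a_iu_i,b_lv_l)$ with $v_1=0$. Multiply the linearized equations by $u_i$ and $v_l$ respectively, and add them. This gives $\sum_{i,l}\pi_{il}(u_i+v_l)^2=0$, so $u=v=0$.

Thus $a$ and $b$ are analytic in $t$, and every derivation of $L(a,b)$ over $L$ vanishes. In characteristic zero this means that $a$ and $b$, and hence the entries of $\pi$, are algebraic over $L$. The same argument applies to the optimal self-coupling $\pi'$.

By (5), criticality means that $\pi'x=\pi y$. The matrix $\pi'$ is a diagonal rescaling of a Gaussian kernel matrix at distinct points, so it is invertible. Therefore every $x_i$, and so every $\zeta\in\mathcal Z$, is algebraic over $L$.

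Choose $\zeta_1,\dots,\zeta_m\in\mathcal Z$ forming a basis of the $\mathbb Q$-span of $\mathcal Z$ modulo constants. We have $m\ge1$, because the arc is nonconstant. The field $L$ is algebraic over $\mathbb C(e^{\zeta_1},\dots,e^{\zeta_m})$. So the field in Ax's theorem has transcendence degree at most $m$, a contradiction. ∎
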